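\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\p{\mathcal{P}}
\def\Li{\mathcal{L}_\infty}
\def\ot{\mathbin{\widehat\otimes}}
\def\id{\mathrm{id}}

\begin{document}
\title[A converse of the Aron--Berner theorem]{A converse of the Aron--Berner theorem and extension of functions of bounded type from subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the entire functions of bounded type on a complex Banach space $E$ extend to every Banach space containing $E$ if and only if $E$ is an $\Li$-space, and that it suffices to test polynomials of degree seven. For a fixed pair $E\subset F$, we show that these functions extend if and only if $E$ is locally complemented in $F$, provided that $F$ is a $C(K)$ space or that $E$ contains uniformly complemented copies of $\ell_p^n$ for some $p>2$. In particular, some polynomials of degree four on the disc algebra do not extend to $C(\mathbb T)$, although all those of degree two do. The main tool is that $c_0\ot c_0\ot c_0$ contains almost isometric, almost contractively complemented copies of every finite dimensional normed space.
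\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be a closed subspace of a complex Banach space $F$. When is every entire function of bounded type on $E$ the restriction of one on $F$? In 1978, Aron and Berner \cite{AB} found the basic sufficient condition. Functions of bounded type extend canonically to the bidual $E''$. Hence they extend to $F$ whenever the inclusion $E\to E''$ does, that is, whenever $E$ is locally complemented in $F$. Carando and Muro \cite{CM} studied how far the canonical extension reaches inside $E''$ and inside the spectrum. We take up the complementary question: is the passage through the bidual the only way to extend?

Our main result, Theorem~\ref{main}, gives the converse of the Aron--Berner theorem for extension to arbitrary superspaces. The functions of bounded type on $E$ extend to every space containing $E$ only if $E$ is an $\Li$-space. This already follows if the $7$-homogeneous polynomials extend, and no relation between the extensions of different polynomials is assumed.

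We deduce this from Theorem~\ref{pairs}, which deals with a fixed pair $E\subset F$. Suppose that $F$ is a $C(K)$ space, or that $E$ contains uniformly complemented copies of $\ell_p^n$ for some $2<p\le\infty$. Then the extension of the polynomials of one specific degree forces $E$ to be locally complemented. In Section~\ref{classical} we apply this to the disc algebra, to $H^\infty$ and to subspaces of $L_p$, and we recall an example showing that some hypothesis on the pair is needed.

Both theorems rest on Theorem~\ref{universal}: the identity of every finite dimensional normed space factors through $c_0\ot c_0\ot c_0$, with constant arbitrarily close to one. This allows us to encode an arbitrary vector valued operator in a scalar polynomial of fixed degree.

\medskip

Local complementation is known to be necessary if the extension is required to depend linearly and continuously on the function \cite{LiRy,GGMM}. Without this requirement, the problem belongs to the theory of extendible polynomials \cite{KR,Car99,Car01}, surveyed in \cite{Zal}. Most of what is known concerns degree two. Among spaces with an unconditional basis, the extendibility of all bilinear forms characterizes $c_0$ \cite{CS}. For general spaces, bilinear forms do not suffice. They all extend to every superspace in the case of Pisier's space \cite{Pis}, the disc algebra and $H^\infty$ \cite{Bou84a,Bou84b}, none of which is an $\Li$-space. The closest earlier works are \cite{JPPV}, on spaces where all bilinear forms extend, and \cite{CDGPS}, which compares the extension of bilinear forms with local complementation. To our knowledge, it was not known whether a space other than an $\Li$-space can have all its polynomials extendible.

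Regarding tensor products, uniformly complemented copies of $\ell_2^n$ in $c_0\ot c_0$ were found in \cite{CPV}. Bri\"et, Naor and Regev \cite{BNR} used locally decodable codes to show that $\ell_3\ot\ell_3\ot\ell_3$ has no finite cotype. We also borrow ideas from theoretical computer science. The proof of Theorem~\ref{universal} adapts the two-prover bit commitment of Ben-Or, Goldwasser, Kilian and Wigderson \cite{BGKW} and the cut-and-choose method of zero-knowledge proofs. Lemma~\ref{sharing} uses Shamir's secret sharing \cite{Sha} and the multiplication of shares from \cite{BGW}. No result from these last three papers is needed.

\bigskip

All Banach spaces are complex and all subspaces are closed. We write $\p(^nE)$ for the continuous $n$-homogeneous polynomials on $E$, $H_b(E)$ for the Fr\'echet algebra of entire functions that are bounded on bounded sets, and $M_b(E)$ for its spectrum. The symbol $\ot$ denotes the projective tensor product, and $[n]=\{1,\dots,n\}$. We say that $E$ \emph{contains uniformly complemented copies of $\ell_p^n$} if the identities of the spaces $\ell_p^n$ factor through $E$ with a constant independent of $n$. For $p=\infty$, by the Maurey--Pisier theorem, this means that $E$ has no finite cotype. We refer to \cite{Din} for infinite dimensional holomorphy and to \cite{DJT} for the local theory of Banach spaces.

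\section{Locally complemented subspaces and extension operators}

A subspace $E$ of $F$ is \emph{locally complemented} if there is a bounded operator $s:E'\to F'$ with $(sx')|_E=x'$ for all $x'\in E'$; see \cite{Kal} for equivalent definitions. The formula $\langle Ty,x'\rangle=(sx')(y)$ shows that this holds if and only if the inclusion $E\to E''$ extends to an operator $T:F\to E''$.

The Aron--Berner extension $f\mapsto\overline f$ is a continuous algebra homomorphism from $H_b(E)$ to $H_b(E'')$ with $\overline f|_E=f$ \cite{AB,ACG}. It gives the following known fact.

\begin{proposition}\label{known}
If $E$ is locally complemented in $F$, there is a continuous algebra homomorphism $e:H_b(E)\to H_b(F)$ such that $e(f)|_E=f$ for all $f$. Conversely, if there is a continuous linear extension operator $e:H_b(E)\to H_b(F)$, then $E$ is locally complemented in $F$.
\end{proposition}
\begin{proof}
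Take $e(f)=\overline f\circ T$ in one direction, and $sx'=d(ex')(0)$ in the other.
\end{proof}

To construct $s$ from individual extensions, we will encode a whole finite dimensional subspace of $E'$ in one polynomial. For $Z\subset E'$, let $Z_\perp\subset E$ be the common kernel of the elements of $Z$.

\begin{lemma}\label{criterion}
Let $E\subset F$ and $k\ge1$, and suppose that every element of $\p(^{k+1}E)$ extends to an element of $\p(^{k+1}F)$. Assume that there is a constant $K$ with the following property. For each finite dimensional subspace $Z\subset E'$ there are a finite dimensional space $V$ and operators
$$A_r:V\to Z_\perp,\quad B_r:E\to V\quad(r\in[k]),\qquad \Theta:Z\to\otimes^kV,\quad\Gamma:\otimes^kV\to Z$$
such that
\begin{enumerate}
\item[\rm(a)] $B_rA_r=\id_V$, $B_rA_l=0$ for $r\ne l$, and $\Gamma\Theta=\id_Z$;
\item[\rm(b)] $(A_1\otimes\dots\otimes A_k)\Theta:Z\to F\ot\cdots\ot F$ has norm at most $K$;
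\item[\rm(c)] $\Gamma(B_1\otimes\dots\otimes B_k):E\ot\cdots\ot E\to Z$ has norm at most $K$.
\end{enumerate}
Then $E$ is locally complemented in $F$.
\end{lemma}
\begin{proof}
By the open mapping theorem, there is $C$ such that each $P\in\p(^{k+1}E)$ has an extension of norm at most $C\|P\|$. Given $Z$, put
$$\Lambda(x_0,\dots,x_k)=\big\langle\Gamma(B_1x_1\otimes\dots\otimes B_kx_k),x_0\big\rangle,\qquad P(x)=\Lambda(x,\dots,x).$$
Then $\|P\|\le K$. Choose an extension of $P$ of norm at most $CK$, and let $L$ be $(k+1)!$ times its symmetric $(k+1)$-linear form. By polarization, $\|L\|\le(k+1)^{k+1}CK$.

On $E^{k+1}$, the form $L$ is the sum of the $(k+1)!$ forms obtained by permuting the arguments of $\Lambda$. We evaluate it at $(y,A_1v_1,\dots,A_kv_k)$, with $y\in E$. Since $A_rv_r\in Z_\perp$, a term vanishes unless $y$ is in the first position. By (a), only the identity permutation then survives. Thus
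\begin{equation}\label{recover}
L(y,A_1v_1,\dots,A_kv_k)=\langle\Gamma(v_1\otimes\dots\otimes v_k),y\rangle\qquad(y\in E).
\end{equation}

Regarding $L$ as a functional on $F\ot\cdots\ot F$, define $s_Z:Z\to F'$ by
$$(s_Zz)(y)=L\big(y\otimes(A_1\otimes\dots\otimes A_k)\Theta z\big).$$
By (b), $\|s_Z\|\le(k+1)^{k+1}CK^2$. By \eqref{recover} and (a), $(s_Zz)|_E=z$. Finally, let $sx'$ be the weak-star limit of $s_Zx'$ along an ultrafilter refining the order filter on the finite dimensional subspaces of $E'$. This defines the required operator.
\end{proof}

\section{Finite dimensional subspaces of $c_0\ot c_0\ot c_0$}

The difficulty in applying Lemma~\ref{criterion} is that $k$ and $K$ may not depend on $Z$. It is overcome by the following theorem.

\begin{theorem}\label{universal}
For every finite dimensional normed space $Z$ and every $\varepsilon>0$ there are $n\in\mathbb N$ and operators
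$$Z\xrightarrow{\ \Theta\ }\ell_\infty^n\ot\ell_\infty^n\ot\ell_\infty^n\xrightarrow{\ \Gamma\ }Z$$
with $\Gamma\Theta=\id_Z$, $\|\Theta\|\le1$ and $\|\Gamma\|\le1+\varepsilon$.
\end{theorem}

The proof requires four lemmas. For finite sets $Q$ and $C$, let $\ell_\infty(Q;\ell_r(C))$ be the space of functions on $Q\times C$ with norm $\max_q\|f(q,\cdot)\|_r$. When $r=1$, the extreme points of its unit ball are the functions
\begin{equation}\label{extreme}
f(q,\cdot)=\theta(q)\,\delta_{c(q)},\qquad |\theta(q)|=1,\quad c(q)\in C.
\end{equation}
We think of $Q$ as a set of questions, of $C$ as a set of answers, and of $q\mapsto c(q)$ as a rule for answering. Given two more finite sets $Q'$ and $C'$, put
$$W_r=\ell_\infty(Q;\ell_1(C))\ot\ell_\infty(Q';\ell_r(C'))\qquad(r=1,2).$$
The first lemma is a variant of Varopoulos' embedding of Fourier algebras in tensor algebras \cite{Var}.

\begin{lemma}\label{fourier}
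For some $n$, the formal identity $W_1\to W_2$ is a composition of two contractions through $\ell_\infty^n\ot\ell_\infty^n\ot\ell_\infty^n$.
\end{lemma}
\begin{proof}
Regard $C$ and $C'$ as cyclic groups, with dual groups $\widehat C$ and $\widehat{C'}$. The Fourier transform in the second variable is a contraction from $\ell_\infty(Q';\ell_1(C'))$ to $\ell_\infty(Q'\times\widehat{C'})$. By Parseval's identity, its inverse is a contraction into $\ell_\infty(Q';\ell_2(C'))$.

It remains to factor the identity of $\ell_\infty(Q;\ell_1(C))$ contractively through $\ell_\infty(Q\times\widehat C)\ot\ell_\infty(Q\times\widehat C)$. Define
\begin{align*}
(\iota f)(q,\xi,\tilde q,\tilde\xi)&=1_{\{q=\tilde q\}}\sum_cf(q,c)\,\xi(c)\overline{\tilde\xi(c)},\\
(\rho u)(q,c)&=|C|^{-2}\sum_{\xi,\tilde\xi}u(q,\xi,q,\tilde\xi)\,\overline{\xi(c)}\tilde\xi(c).
\end{align*}
Then $\rho\iota=\id$. If $f$ is as in \eqref{extreme}, then $\iota f$ is the average, over independent random signs $(\epsilon_q)$, of
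$$\big[\epsilon_q\theta(q)\xi(c(q))\big]\cdot\big[\epsilon_{\tilde q}\,\overline{\tilde\xi(c(\tilde q))}\big].$$
Hence $\|\iota\|\le1$. The Cauchy--Schwarz inequality and Parseval's identity give $\|\rho(u_1\otimes u_2)\|\le\|u_1\|_\infty\|u_2\|_\infty$, so $\|\rho\|\le1$. We conclude by noting that $\ell_\infty^m$ is contractively complemented in $\ell_\infty^n$ for $m\le n$.
\end{proof}

From now on we fix $Z\ne\{0\}$ and $0<\eta<1$, and let $N$ be the real dimension of $Z$. Our next step is to represent the unit ball of $Z$ by binary words.

Choose an Auerbach basis $z_1,\dots,z_N$ of the real space $Z$, so that these vectors and their coordinate functionals $z_i^*$ have norm one. Take an integer $\nu\ge2N/\eta$ and put $R=[N]\times[\nu]$. For $r=(i,l)\in R$, set $v_r=Nz_i$ and $\lambda_r=z_i^*$. For $w\in\{0,1\}^R$ define
$$v(w)=\frac1{|R|}\sum_{r\in R}(-1)^{w_r}v_r,\qquad\text{and let}\qquad S=\{w:\ \|v(w)\|\le1+\eta\}.$$

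\begin{lemma}\label{words}
For each $z\in Z$ with $\|z\|\le1$ there is a probability $\mu_z$ on $S$ such that $\int(-1)^{w_r}d\mu_z(w)=\lambda_r(z)$ for all $r\in R$. In particular, $\int v(w)\,d\mu_z(w)=z$.
\end{lemma}
\begin{proof}
For each $i$, round $\nu(1-z_i^*(z))/2\in[0,\nu]$ randomly to an adjacent integer $k_i$, preserving the mean. Let $w$ be equal to $1$ on a uniformly chosen subset of $\{i\}\times[\nu]$ of size $k_i$, and to $0$ on the rest of $\{i\}\times[\nu]$. Then $(-1)^{w_r}$ has mean $\lambda_r(z)$. Moreover, $v(w)=\sum_i(1-2k_i/\nu)z_i$ is within $2N/\nu\le\eta$ of $z$, so $w\in S$.
\end{proof}

We now define the questions and answers. Informally, two parties share a word $w\in S$. The first sends $N$ encrypted tables, each listing all the words of $S$ in a random order, with encrypted pointers to the position of $w$. The second is asked to decrypt every table but one, and to reveal a single letter of $w$ from the remaining table. Since only one letter is revealed, we will obtain a linear map $\Theta$. Since the other tables are checked, we will obtain a bound for $\Gamma$.

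Let $h=|S|$. Let $M$ be an integer and $\varrho>h$ a prime, to be chosen later in this order. The set $I$ of \emph{cells} consists of the $N$ tables $T_j=\{j\}\times[h]\times[M]$, $j\in[N]$, together with $N$ further elements $*_1,\dots,*_N$, the pointers. Put
\begin{align*}
Q&=\{(U,a):\ U:[M]\to R,\ a\in\mathbb Z_\varrho\setminus\{0\}\},& C&=\mathbb Z_\varrho^I,\\
Q'&=[N]\times[M],& C'&=[h]\times\mathbb Z_\varrho^I.
\end{align*}
An element $\alpha=(j,m,s,\kappa)$ of $Q'\times C'$ will be called a \emph{reply} to the question $(j,m)$. The cells \emph{opened} by $\alpha$ are those of
$$I(j,m,s)=\{*_j,\ (j,s,m)\}\cup\bigcup_{j'\ne j}T_{j'}.$$
Given $(U,a,c)\in Q\times C$, we say that $\alpha$ is \emph{accepted} if $\kappa$ vanishes outside $I(j,m,s)$ and the elements $b_e=(c_e-\kappa_e)/a$, for $e\in I(j,m,s)$, satisfy:
\begin{enumerate}
\item for each $j'\ne j$ and $s'\in[h]$ there is $w\in S$ such that $b_{(j',s',m')}=w_{U(m')}$ for all $m'\in[M]$;
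\item $b_{*_j}=s$;
\item $b_{(j,s,m)}\in\{0,1\}$.
\end{enumerate}
The \emph{value} $G(U,a,c,\alpha)\in Z$ is $(-1)^{b_{(j,s,m)}}v_{U(m)}$ if $\alpha$ is accepted, and $0$ otherwise. Note that $\|G\|\le N$. For a function $t$ on $Q\times C\times Q'\times C'$ we define
$$\Gamma_0t=\frac1{|Q|\,|Q'|}\sum_{(U,a,c)\in Q\times C}\ \sum_{\alpha\in Q'\times C'}t(U,a,c,\alpha)\,G(U,a,c,\alpha).$$

\begin{lemma}\label{hiding}
There is a contraction $\Theta_0:Z\to W_1$ with $\Gamma_0\Theta_0=\id_Z$.
\end{lemma}
\begin{proof}
Fix $w\in S$. Choose a key $k\in\mathbb Z_\varrho^I$ and bijections $\pi_1,\dots,\pi_N:[h]\to S$, all independently and uniformly. Answer the question $(U,a)$ by
$$c=k+ab,\qquad\text{where}\quad b_{(j,s,m)}=\pi_j(s)_{U(m)},\quad b_{*_j}=\pi_j^{-1}(w).$$
Answer the question $(j,m)$ by
$$s=\pi_j^{-1}(w),\qquad\kappa=k\cdot1_{I(j,m,s)}.$$
For fixed $k$ and $(\pi_j)$, each of these two rules defines a function of the form \eqref{extreme} with $\theta=1$. Let $t_w$ be the expectation of their tensor product. Then $\|t_w\|_{W_1}\le1$, and for each pair of questions $t_w$ is the joint law of the two answers. The reply is always accepted, with value $(-1)^{w_{U(m)}}v_{U(m)}$. Since $U(m)$ is uniformly distributed on $R$, we get $\Gamma_0t_w=v(w)$.

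Now fix the questions $(U,a)$ and $(j,m)$. Conditionally on the bijections, $c$ is uniform. Therefore $c$, $s=\pi_j^{-1}(w)$ and $(\pi_{j'})_{j'\ne j}$ are independent and uniform, and their joint law does not depend on $w$. On the opened cells we have $\kappa_e=c_e-ab_e$, and these $b_e$ are determined by $(\pi_{j'})_{j'\ne j}$, $s$ and the single letter $w_{U(m)}$. So the joint law of the answers depends on $w$ only through $w_{U(m)}$. It follows that there are $t^0,t^r\in W_1$ such that
$$t_w=t^0+\sum_{r\in R}(-1)^{w_r}t^r\qquad\text{for all }w\in S.$$

Define the real linear map $\Theta_1z=\sum_r\lambda_r(z)t^r$. If $\|z\|\le1$, Lemma~\ref{words} gives
$$\Theta_1z=\frac12\int t_w\,d\mu_z(w)-\frac12\int t_w\,d\mu_{-z}(w).$$
Hence $\|\Theta_1\|\le1$ and $\Gamma_0\Theta_1=\id_Z$. Since $\Gamma_0$ is complex linear, the complex linear map $\Theta_0z=\frac12(\Theta_1z-i\Theta_1(iz))$ has the same two properties.
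\end{proof}

\begin{lemma}\label{binding}
If $M$ is large enough, and $\varrho$ is large enough in terms of $M$, then $\Gamma_0:W_2\to Z$ has norm at most $1+7\eta$.
\end{lemma}
\begin{proof}
Fix $g$ in the unit ball of $\ell_\infty(Q';\ell_2(C'))$, and put
$$\Sigma(U,a,c)=\frac1{NM}\sum_\alpha g(\alpha)\,G(U,a,c,\alpha).$$
By \eqref{extreme}, it is enough to show that
\begin{equation}\label{goal}
\mathbb E\,\max_{c\in C}\|\Sigma(U,a,c)\|\le1+7\eta,
\end{equation}
where $(U,a)$ is uniformly distributed on $Q$.

For an accepted reply, every $b_e$ lies in $\{0,\dots,h\}$. So, given $(U,a,c)$, each question $(j,m)$ has at most $L=h(h+1)^{|I|}$ accepted replies. This number does not depend on $\varrho$. In particular, we always have
\begin{equation}\label{trivial}
\|\Sigma(U,a,c)\|\le NL.
\end{equation}
Call a reply \emph{listed} if $|g(\alpha)|\ge\eta/(NL)$, and \emph{heavy} if $|g(\alpha)|\ge\eta/N$. There are at most $NM(NL/\eta)^2$ listed replies and at most $NM(N/\eta)^2$ heavy ones, and heavy replies are listed.

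\smallskip
\emph{Good maps $U$.} Let $\alpha=(j,m_0,s,\kappa)$ and $\alpha'=(j',m',s',\kappa')$ be heavy replies with $j\ne j'$. For $m\in[M]$, let $\alpha_m=(j,m,s,\kappa^m)$, where $\kappa^m$ agrees with $\kappa'$ at $(j,s,m)$, agrees with $\kappa$ on the rest of $I(j,m,s)$, and vanishes elsewhere. Put $\beta(m)=g(\alpha_m)$ if $\alpha_m$ is heavy, and $\beta(m)=0$ otherwise. The function $\beta$ depends only on $g$, $\alpha$ and $\alpha'$, and $|\beta|\le1$.

Let $\delta=\eta/(N|R|)$. We say that $U$ is \emph{good} if
\begin{equation}\label{discrepancy}
\Big|\frac1M\sum_{m=1}^M\beta(m)\Big(1_{\{U(m)=r\}}-\frac1{|R|}\Big)\Big|\le\delta
\end{equation}
for all such pairs $\alpha,\alpha'$ and all $r\in R$. By Hoeffding's inequality, applied to the real and imaginary parts, each of these conditions fails with probability at most $4e^{-M\delta^2}$. Thus $U$ fails to be good with probability at most
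$$4|R|\,N^2M^2(N/\eta)^4e^{-M\delta^2}.$$
We fix $M$ so that this is at most $\eta/N$. The choice depends on neither $g$ nor $\varrho$.

\smallskip
\emph{Good multipliers $a$.} We say that $a$ is \emph{good} if $\kappa_e-\kappa'_e\ne la$ whenever $\kappa,\kappa'$ come from listed replies, $e\in I$, and $l$ is an integer with $0<|l|\le h$. This excludes at most $2h|I|N^2M^2(NL/\eta)^4$ values of $a$. We fix $\varrho$, independently of $g$, so that $a$ fails to be good with probability at most $\eta/(NL)$.

Suppose that $a$ is good, and let $U$ and $c$ be arbitrary. If two listed accepted replies open the same cell $e$, then $\kappa_e-\kappa_e'=a(b_e'-b_e)$ with $b_e,b_e'\in\{0,\dots,h\}$. Therefore
\begin{equation}\label{agree}
b_e=b_e'\qquad\text{and}\qquad\kappa_e=\kappa_e'.
\end{equation}
Applying this to $*_j$, we see that listed accepted replies with the same $j$ have the same $s$. Hence each question $(j,m)$ has at most one listed accepted reply.

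The replies that are not listed contribute at most $L\cdot\frac\eta{NL}\cdot N=\eta$ to $\|\Sigma\|$. Consequently
\begin{equation}\label{middle}
\|\Sigma(U,a,c)\|\le N+\eta\le2N\qquad\text{if $a$ is good}.
\end{equation}
The replies that are listed but not heavy contribute at most $\eta$ as well.

\smallskip
\emph{The heavy replies.} Suppose now that both $a$ and $U$ are good, and let $c$ be arbitrary. We claim that the heavy replies contribute at most $1+2\eta$ to $\|\Sigma\|$. If all heavy accepted replies have the same index $j$, there are at most $M$ of them, and their contribution is at most $\frac1{NM}\cdot M\cdot N=1$.

Otherwise, take any $j$ for which there is a heavy accepted reply $\alpha=(j,m_0,s,\kappa)$, and choose a heavy accepted reply $\alpha'$ with $j'\ne j$. Form $\alpha_m$ and $\beta$ as above. The reply $\alpha'$ opens the whole table $T_j$. By \eqref{agree}, a heavy accepted reply to $(j,m)$ must therefore be equal to $\alpha_m$.

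Conversely, let $w\in S$ be the word given by condition (1) for $\alpha'$ and the row $(j,s)$. Then every $\alpha_m$ is accepted, with value $(-1)^{w_{U(m)}}v_{U(m)}$. Indeed, conditions (1) and (2) are inherited from $\alpha$, and condition (3) from $\alpha'$. So the heavy replies with index $j$ contribute to $\Sigma$ exactly $1/N$ times
$$\frac1M\sum_{m=1}^M\beta(m)(-1)^{w_{U(m)}}v_{U(m)}.$$
By \eqref{discrepancy}, this vector is within $|R|\delta N=\eta$ of $\big(\frac1M\sum_m\beta(m)\big)v(w)$. Since $w\in S$, its norm is at most $1+2\eta$. Summing over $j\in[N]$ proves the claim.

We have shown that $\|\Sigma\|\le1+4\eta$ when $U$ and $a$ are good. Using \eqref{middle} and \eqref{trivial} in the remaining cases, we bound the left hand side of \eqref{goal} by
$$1+4\eta+\frac\eta N\cdot2N+\frac\eta{NL}\cdot NL=1+7\eta.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
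Take $\eta\le\varepsilon/7$. By Lemmas~\ref{hiding} and~\ref{binding}, the identity of $Z$ is the composition
$$Z\xrightarrow{\ \Theta_0\ }W_1\longrightarrow W_2\xrightarrow{\ \Gamma_0\ }Z,$$
with $\|\Theta_0\|\le1$ and $\|\Gamma_0\|\le1+\varepsilon$. Now factor the middle arrow by Lemma~\ref{fourier}.
\end{proof}

\section{Extending functions of bounded type to larger spaces}

We can now state the converse of the Aron--Berner theorem for a pair of spaces.

\begin{theorem}\label{pairs}
Let $E$ be a subspace of a Banach space $F$, and assume one of the following.
\begin{enumerate}
\item[\rm(A)] $E$ contains uniformly complemented copies of $\ell_p^n$ for some $2<p\le\infty$. In this case put $d=6s+4$, where $s$ is the least integer with $s\ge1/(p-2)$. Thus $d=4$ if $p=\infty$.
\item[\rm(B)] $F$ is a $C(K)$ space. In this case put $d=7$.
\end{enumerate}
Then the following conditions are equivalent:
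\begin{enumerate}
\item[\rm(i)] every $f\in H_b(E)$ has an extension in $H_b(F)$;
\item[\rm(ii)] every $P\in\p(^dE)$ has an extension in $\p(^dF)$;
\item[\rm(iii)] $E$ is locally complemented in $F$;
\item[\rm(iv)] there is a continuous algebra homomorphism $e:H_b(E)\to H_b(F)$ with $e(f)|_E=f$ for all $f$.
\end{enumerate}
\end{theorem}

For finite $p$ we need one more lemma. It shows that, for every $p>2$, some projective tensor power of $\ell_p$ has no finite cotype. For $s=1$ this consequence is the result of \cite{BNR} quoted in the introduction. The finite set $X$ below carries its uniform probability.

\begin{lemma}\label{sharing}
Let $s\ge1$, $m=2s+1$ and $p\ge2+1/s$. For each $n$ there are a finite set $X$ and operators
$$\ell_\infty^n\xrightarrow{\ \sigma\ }\underbrace{L_p(X)\ot\cdots\ot L_p(X)}_{m\text{ factors}}\xrightarrow{\ \tau\ }\ell_\infty^n$$
with $\tau\sigma=\id$, $\|\sigma\|\le2$ and $\|\tau\|\le1$.
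\end{lemma}
\begin{proof}
Take a prime $\varrho>m$, let $X=\mathbb Z_\varrho^n$, and let $\chi$ be a nontrivial character of $\mathbb Z_\varrho$. Let $D\subset X^m$ be the linear subspace of all $(\gamma(1),\dots,\gamma(m))$, where $\gamma=(\gamma_1,\dots,\gamma_n)$ is a vector of polynomials over $\mathbb Z_\varrho$ of degree at most $s$. Let $D_i\subset D$ be defined by $\gamma(0)=e_i$, the $i$-th unit vector. The sets $D_i$ are disjoint. Identifying tensors with functions on $X^m$, put
$$\sigma(x)=\sum_{i=1}^nx_i1_{D_i},\qquad\tau(t)_i=\frac1{|D_i|}\sum_{q\in D_i}t(q).$$
Clearly $\tau\sigma=\id$.

If $q=(q_1,\dots,q_m)$ is uniform on $D_i$, then any $s$ of its components are independent and uniform, by Lagrange interpolation. Let $J_1,\dots,J_m$ be the cyclic intervals of length $s$ in $[m]$. Each index lies in exactly $s$ of them, so H\"older's inequality gives
$$\mathbb E\prod_{r=1}^m|f_r(q_r)|\le\prod_{l=1}^m\Big(\mathbb E\prod_{r\in J_l}|f_r(q_r)|^{m/s}\Big)^{1/m}=\prod_{r=1}^m\|f_r\|_{m/s}.$$
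Since $m/s\le p$, we obtain $\|\tau\|\le1$.

We estimate $\sigma$ in the larger norm of $L_\infty(X)\ot\cdots\ot L_\infty(X)$, which is submultiplicative for the pointwise product. For any functions $\phi_r:X\to\mathbb Z_\varrho$, the indicator of the equation $\sum_r\phi_r(q_r)=0$ is
$$\frac1\varrho\sum_{\xi\in\mathbb Z_\varrho}\prod_{r=1}^m\chi(\xi\phi_r(q_r)),$$
and so has norm at most one.

The set $\bigcup_iD_i$ is defined by equations of this form. This is clear for $D$, which is a linear subspace. Next, there are $\omega_r\in\mathbb Z_\varrho$ such that $u(0)=\sum_{r=1}^m\omega_ru(r)$ for all polynomials $u$ of degree at most $2s$. The vector $\gamma(0)$ is one of the $e_i$ if and only if its coordinates add up to $1$ and $\gamma_i(0)\gamma_l(0)=0$ for $i\ne l$. On $D$, these conditions read
$$\sum_r\omega_r\sum_iq_{r,i}=1,\qquad\sum_r\omega_rq_{r,i}q_{r,l}=0\quad(i\ne l).$$
Hence the indicator of $\bigcup_iD_i$ has norm at most one.

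For $\xi\in\mathbb Z_\varrho^n$ and $x=(\chi(\xi_i))_i$, the function $\sigma(x)$ is the product of this indicator and $\prod_r\chi(\omega_r\,\xi\cdot q_r)$. So $\|\sigma(x)\|\le1$. The convex hull of these vectors $x$ contains half the unit ball of $\ell_\infty^n$, and therefore $\|\sigma\|\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
Proposition~\ref{known} gives (iii)$\Rightarrow$(iv), and (iv)$\Rightarrow$(i) is trivial. For (i)$\Rightarrow$(ii), extend $P$ to an entire function and take the $d$-homogeneous term of its Taylor series at $0$.

To prove (ii)$\Rightarrow$(iii), we may assume that $E$ is infinite dimensional. We verify the hypotheses of Lemma~\ref{criterion} with $k=3m=d-1$, where $m=2s+1$ in case (A) and $m=2$ in case (B).

Let $Z\subset E'$ be finite dimensional. Theorem~\ref{universal} gives $n$ and a factorization $\id_Z=\Gamma_1\Theta_1$ through $\ell_\infty^n\ot\ell_\infty^n\ot\ell_\infty^n$, with both norms at most $2$. We will find a space $V$, operators $A_r,B_r$ as in Lemma~\ref{criterion}(a), and maps $\sigma:\ell_\infty^n\to\otimes^mV$ and $\tau:\otimes^mV\to\ell_\infty^n$ with $\tau\sigma=\id$. They will have the property that, for $l=0,m,2m$, the operators
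\begin{equation}\label{groups}
\begin{aligned}
(A_{l+1}\otimes\dots\otimes A_{l+m})\,\sigma&:\ \ell_\infty^n\to F\ot\cdots\ot F,\\
\tau\,(B_{l+1}\otimes\dots\otimes B_{l+m})&:\ E\ot\cdots\ot E\to\ell_\infty^n
\end{aligned}
\end{equation}
are bounded independently of $Z$. By the associativity of the projective tensor product, the maps
$$\Theta=(\sigma\otimes\sigma\otimes\sigma)\Theta_1,\qquad\Gamma=\Gamma_1(\tau\otimes\tau\otimes\tau)$$
then satisfy the remaining hypotheses of that lemma.

\smallskip
\emph{Case \textup{(A)}.} If $p=\infty$, then $m=1$, and we take $V=\ell_\infty^n$ and $\sigma=\tau=\id$. Otherwise we take $V=L_p(X)$, $\sigma$ and $\tau$ from Lemma~\ref{sharing}. In both cases $V$ is isometric to some $\ell_p^\nu$.

Let $\nu'=k\nu(\dim Z+1)$. Choose $a:\ell_p^{\nu'}\to E$ and $b:E\to\ell_p^{\nu'}$ with $ba=\id$, $\|a\|\le1$ and $\|b\|\le\lambda$, where $\lambda$ depends only on $E$. Split the coordinates into $k\nu$ blocks of size $\dim Z+1$. The $i$-th block supports a unit vector $u_i$ with $au_i\in Z_\perp$, and a norm one functional $u_i'$ with $u_i'(u_i)=1$. Define
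$$A:\ell_p^{k\nu}\to Z_\perp,\quad Ae_i=au_i,\qquad B:E\to\ell_p^{k\nu},\quad Bx=(u_i'(bx))_i.$$
Then $BA=\id$, $\|A\|\le1$ and $\|B\|\le\lambda$. Write $\ell_p^{k\nu}$ as a sum of $k$ copies of $V$, and let $A_r,B_r$ be the components of $A,B$. The operators in \eqref{groups} have norms at most $2$ and $\lambda^m$.

\smallskip
\emph{Case \textup{(B)}.} Take $V=\mathbb C^n$ and $\sigma(x)=\sum_ix_i\,e_i\otimes e_i$, and let $\tau$ extract the diagonal of a tensor. By Dvoretzky's theorem there is $A:\ell_2^{6n}\to Z_\perp$ with $\|v\|_2\le\|Av\|\le2\|v\|_2$ for all $v$. Extending the coordinate functionals by the Hahn--Banach theorem, we get $B:E\to\ell_\infty^{6n}$ with $\|B\|\le1$ and $BAv=v$. Let $A_r,B_r$ be their six components. The second operator in \eqref{groups} is then a contraction.

For the first one we use Grothendieck's inequality: a bilinear form $\beta$ of norm one on $C(K)\times C(K)$ satisfies
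$$\Big|\sum_i\beta(f_i,g_i)\Big|\le K_G\Big\|\sum_i|f_i|^2\Big\|_\infty^{1/2}\Big\|\sum_i|g_i|^2\Big\|_\infty^{1/2}.$$
Since $\|A_r\|\le2$ on $\ell_2^n$, we have $\sum_i|A_re_i|^2\le4$ at every point of $K$. By duality,
$$\Big\|\sum_ix_i\,A_{l+1}e_i\otimes A_{l+2}e_i\Big\|_{F\ot F}\le4K_G\|x\|_\infty.$$
This completes the proof.
\end{proof}

Recall that $E$ is an $\Li$-space if and only if $E''$ is injective \cite{LR}. Our main result follows.

\begin{theorem}\label{main}
For a Banach space $E$ the following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] for every Banach space $F\supset E$, each $f\in H_b(E)$ has an extension in $H_b(F)$;
\item[\rm(ii)] for every Banach space $F\supset E$, each $P\in\p(^7E)$ has an extension in $\p(^7F)$;
\item[\rm(iii)] $E$ is an $\Li$-space.
\end{enumerate}
In \textup{(i)} and \textup{(ii)} it suffices to consider any one $C(K)$ space containing $E$. If $E$ has no finite cotype, the degree $7$ can be replaced by $4$.
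\end{theorem}
\begin{proof}
If $E''$ is injective, the inclusion $E\to E''$ extends to every $F\supset E$, and Proposition~\ref{known} gives (i). As before, (i) implies that the homogeneous polynomials of every degree extend.

Now let $F$ be a $C(K)$ space containing $E$, for instance $C(B_{E'},w^*)$. Suppose that all polynomials of degree $7$ extend to $F$, or that $E$ has no finite cotype and all those of degree $4$ extend. By Theorem~\ref{pairs}, $E$ is locally complemented in $F$. The adjoint of $s:E'\to F'$ is then a left inverse of the inclusion $E''\to F''$. Since $F''$ is injective, so is $E''$.
\end{proof}

The mere existence of extensions also has a consequence for the spectrum, which we endow with its Gelfand topology.

\begin{corollary}
Under the hypotheses of Theorem~\ref{pairs}, if every $P\in\p(^dE)$ extends to $F$, then $M_b(E)$ is a retract of $M_b(F)$.
\end{corollary}
\begin{proof}
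The transpose of the restriction map $H_b(F)\to H_b(E)$ sends $M_b(E)$ continuously into $M_b(F)$. The transpose of the homomorphism $e$ in Theorem~\ref{pairs}(iv) is a continuous left inverse.
\end{proof}

\section{On some classical spaces}\label{classical}

We begin with the spaces mentioned in the introduction, on which all polynomials of degree two are extendible.

\begin{corollary}
There is a $4$-homogeneous polynomial on the disc algebra that does not extend to $C(\mathbb T)$, and one on $H^\infty$ that does not extend to $L_\infty(\mathbb T)$. Every infinite dimensional space of finite cotype, Pisier's space included, carries a $7$-homogeneous polynomial that does not extend to some larger space.
\end{corollary}
\begin{proof}
The disc algebra and $H^\infty$ contain $c_0$, and neither is an $\Li$-space \cite{Pel}. An infinite dimensional $\Li$-space has no finite cotype. Now apply Theorem~\ref{main}.
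\end{proof}

For subspaces of $L_p$ with $p\ge2$, the extension problem has a complete answer.

\begin{corollary}
Let $2\le p<\infty$ and let $E$ be a subspace of $L_p[0,1]$. Every function in $H_b(E)$ has an extension in $H_b(L_p[0,1])$ if and only if $E$ is complemented.
\end{corollary}
\begin{proof}
Only the necessity needs proof, and we may assume that $p>2$ and that $E$ is infinite dimensional. By the Kadec--Pe\l czy\'nski theorem \cite{KP}, either $E$ is Hilbertian and complemented, or it contains a complemented copy of $\ell_p$. In the second case $E$ is locally complemented by Theorem~\ref{pairs}. Being reflexive, it is complemented.
\end{proof}

The corresponding statement for $\ell_1$ is false, so Theorem~\ref{pairs} does not hold for arbitrary pairs. The example is essentially that of \cite{CDGPS}; we only keep track of the constants.

\begin{example}
There is a subspace $E$ of $\ell_1$ that is not locally complemented, although every function in $H_b(E)$ has an extension in $H_b(\ell_1)$.
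\end{example}
\begin{proof}
Bourgain \cite{Bou81} constructed an uncomplemented subspace $E\subset\ell_1$ isomorphic to $\ell_1$. Since $E$ is complemented in $E''$, it cannot be locally complemented in $\ell_1$. Choose a normalized basis $(x_i)$ of $E$ with $\sum|c_i|\le C\|\sum c_ix_i\|$.

Consider an $n$-linear form on $(\ell_1)^r\times E^{n-r}$ whose coefficients, in the unit vector basis and in $(x_i)$, are bounded by $M$. Fixing basis vectors in all positions but the $(r+1)$-th gives a functional on $E$ of norm at most $CM$. Extending each of these functionals to $\ell_1$ with the same norm, we obtain an extension of the form to $(\ell_1)^{r+1}\times E^{n-r-1}$ with coefficients bounded by $CM$.

After $n$ steps and polarization, each $P\in\p(^nE)$ has an extension of norm at most $(eC)^n\|P\|$. A function $\sum P_n$ is entire of bounded type exactly when $\|P_n\|^{1/n}\to0$, so we can extend term by term.
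\end{proof}

Some questions are left open. We do not know the least degree that works in Theorem~\ref{main}; it lies between three and seven. Our method also does not decide whether a Banach space must be Hilbertian if every polynomial on every subspace extends to it, a problem recorded in \cite{Sof}. The method stops at $p=2$, where we have no analogue of Lemma~\ref{sharing}.

\end{document}
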